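\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Relative entropy stability of scalar shocks in the inviscid limit
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Vasseur on the inviscid limit
to a shock, under large perturbations, for scalar conservation laws with a
strictly convex flux. The relative entropies to the left and to the right of a
point, viewed as functions of that point, are subsolutions of one viscous
Hamilton--Jacobi equation. The stability estimate then follows from two
applications of the linear maximum principle. The argument also removes the
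logarithmic loss, the restriction to bounded time intervals, and the hypothesis
on the derivative of the initial value.
\end{abstract}

\noindent Keywords: scalar conservation laws; shocks; inviscid limit; relative
entropy; maximum principle.

\medskip
\noindent AMS Subject Classification: 35B35, 35B50, 35L65, 35L67.

\section{Introduction and the main result}

Let $A\in C^2(\R)$ be strictly convex. Given $\eps>0$ and $U_0\in L^\infty(\R)$,
let $U$ be the bounded solution of
\begin{equation}\label{eq}
\begin{cases}
\partial_tU+\partial_xA(U)=\eps\,\partial^2_{xx}U, & t>0,\ x\in\R,\\
U(0,x)=U_0(x), & x\in\R.
\end{cases}
\end{equation}
Fix two states $C_L>C_R$, and set
\[
S_0(x)=\begin{cases}C_L,& x<0,\\ C_R,& x\ge0,\end{cases}
\qquad\qquad \sigma=\frac{A(C_L)-A(C_R)}{C_L-C_R}.
\]
Then $S_0(x-\sigma t)$ is an entropy shock of the equation with $\eps=0$.
Choi and Vasseur \cite{CV} estimated the distance from $U$ to a suitable
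translate of this shock, with no smallness condition on $U_0-S_0$ or on
$C_L-C_R$. Our purpose is to prove their theorem by a simpler argument, which
gives it in the following stronger form.

\begin{thm}\label{thmL2}
Let $U_0\in L^\infty(\R)$ satisfy $U_0-S_0\in L^2(\R)$. There is a constant
$C>0$ such that the following holds for every $\eps>0$.
\begin{itemize}
\item[I.] There is a curve $X\in C^1([0,\infty))$ with $X(0)=0$ such that
$S(t,x):=S_0(x-X(t))$ satisfies, for all $t\ge0$,
\[
\|U(t)-S(t)\|_{L^2}^2\le\|U_0-S_0\|_{L^2}^2+C\eps .
\]
\item[II.] For all $t\ge0$,
\[
|\dot X(t)|\le C,\qquad
|X(t)-\sigma t|^2\le Ct\left(\|U_0-S_0\|_{L^2}^2+\eps\right).
\]
\item[III.] The constant $C$ is determined by $A$, $C_L$, $C_R$ and
$\|U_0\|_{L^\infty}$.
\end{itemize}
\end{thm}

\begin{rem}
The order $\eps$ in part I is optimal. If $U_0=S_0$, then by scaling
$\min_y\|U(\eps)-S_0(\cdot-y)\|^2_{L^2}=c\,\eps$ with $c$ independent of $\eps$,
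and $c>0$ because $U(\eps,\cdot)$ is continuous.
\end{rem}

The relative entropy method goes back to Dafermos \cite{Da} and DiPerna
\cite{Di}. Leger \cite{Le} used it to show that inviscid scalar shocks are stable
in $L^2$ up to a shift, and \cite{CV} carried his estimate over to small
viscosity. Much of the later work compares $U$ with the viscous profile and looks
for a contraction. In this way Kang and Vasseur \cite{KV} obtained
$\|U(t)-S(t)\|_{L^2}\le\|U_0-S_0\|_{L^2}+C\sqrt\eps$ for all times, when
$A(u)=au^2+g(u)$ with $\|g''\|_{L^\infty}<2a/11$. They also showed that the
contraction fails for some convex fluxes. Weighted contractions were proved by
Kang \cite{Ka} for small shocks, and by Vasseur, Wang and Zhang \cite{VWZ} for
small perturbations when $A(u)=u^p$, $2\le p\le4$. Blochas and Cheng \cite{BC}
found obstructions to them for large shocks. We refer to Kang, Kwon and Shim
\cite{KKS} for nearly cubic fluxes and a recent account of the subject. The
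argument below uses neither the viscous profile nor a contraction property.

\medskip
As in \cite{CV}, the $L^2$ estimate is a special case of a statement about
general entropies, in which the error is exponentially small away from the
shock. For $\eta\in C^2(\R)$, write
\[
\eta(u|c)=\eta(u)-\eta(c)-\eta'(c)(u-c),\qquad
E_0=\int_\R\eta(U_0|S_0)\,dx .
\]

\begin{thm}\label{thm}
Let $\eta\in C^2(\R)$ with $\eta''>0$, and let $U_0\in L^\infty(\R)$ satisfy
$U_0-S_0\in L^2(\R)$. There is a constant $C>0$ such that the following holds for
every $\eps>0$.
\begin{itemize}
\item[I.] There is a curve $X\in C^1([0,\infty))$ with $X(0)=0$ such that
$S(t,x):=S_0(x-X(t))$ satisfies, for all $t\ge0$ and $r\ge0$,
\begin{equation}\label{main}
\int_{\{|x-X(t)|\ge r\}}\eta(U(t,x)|S(t,x))\,dx\le E_0+C\eps\,e^{-r/(C\eps)} .
\end{equation}
\item[II.] For all $t\ge0$, we have $|\dot X(t)|\le C$ and
\begin{equation}\label{drift}
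|X(t)-\sigma t|^2\le Ct\,(E_0+\eps).
\end{equation}
\item[III.] The constant $C$ is determined by $A$, $\eta$, $C_L$, $C_R$ and
$\|U_0\|_{L^\infty}$.
\end{itemize}
\end{thm}

Theorem \ref{thmL2} is the case $\eta(u)=u^2$, $r=0$.

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{CV}. Given $T>0$, put
$\eps_0=1/e$ and $C^*=C\max(1,T^{1/3})$. For $t<T$, $\eps\le\alpha\le\eps_0$ and
$r=C^*\alpha$, we have
\[
\eps\le\eps\log(1/\eps),\qquad Ct\le C^*t^{2/3},\qquad
C\eps\,e^{-r/(C\eps)}\le C^*e^{-\alpha/\eps},
\]
which turns our bounds into the ones stated there. The further hypotheses of
\cite{CV}, that $U_0\in BV_{loc}$ and $(\frac{d}{dx}U_0)_+\in L^2$, are not
needed. The condition $\eta''>0$ is what strict convexity of the entropy means in
\cite{CV} (see Lemma 3.1 there). We need it only for \eqref{drift}; elsewhere it
is enough that $\eta'$ be strictly increasing.
\end{rem}

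The proof studies the two functions
\begin{equation}\label{PQ}
\begin{split}
P(t,x)&=\int_{-\infty}^x\eta(U(t,y)|C_L)\,dy-\int_{-\infty}^0\eta(U_0(y)|C_L)\,dy,\\
Q(t,x)&=\int_x^{\infty}\eta(U(t,y)|C_R)\,dy-\int_0^{\infty}\eta(U_0(y)|C_R)\,dy .
\end{split}
\end{equation}
They measure the entropy gained on each side if the shock is placed at $x$. The
left-hand side of \eqref{main} is exactly
\begin{equation}\label{identity}
E_0+P(t,X(t)-r)+Q(t,X(t)+r).
\end{equation}
The main observation is that, for a suitable $\lambda>0$, the sum
$e^{-\lambda P/\eps}+e^{-\lambda Q/\eps}$ is a supersolution of a linear
parabolic equation. It is at least $1$ initially, hence at all times. So $P$ and
$Q$ are at most $C\eps$ at the point where they are equal, and we let $X$ follow
that point at bounded speed.

This observation replaces the central steps of \cite{CV}: the evolution of a
functional cut off around the layer, the Ole\u{\i}nik-type bound on
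$(\partial_xU)_+$, the estimate of the hyperbolic terms inside the layer, and the
design of a cut-off for which they absorb the viscous terms. We estimate no
derivative of $U$, and we simply discard the entropy dissipation.

Several ingredients come from earlier work. The splitting into left and right
entropies, the normalized flux $f$ and its monotonicity (Lemma \ref{gap}, proved
below) are due to Leger \cite{Le}. Applying the maximum principle to primitives
is classical in shock stability, see Il'in and Ole\u{\i}nik \cite{IO}, and the
exponential change of unknown is that of Hopf \cite{Ho} and Cole \cite{Co}. For
the Burgers flux, a viscous shock corresponds to a sum of two Hopf--Cole
exponentials, and it sits where they are equal; see Dunlap and Ryzhik \cite{DR}.
A shift driven by a truncated feedback appears in \cite{KV2}. Finally, we deduce
\eqref{drift} from \eqref{main} by the test function argument of \cite{CV}, with
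a cut-off that does not move.

\section{Evolution of the one-sided relative entropies}

Replacing $U(t,x)$ by $U(\eps t,\eps x)$, $X(t)$ by $X(\eps t)/\eps$ and $r$ by
$r/\eps$ changes the viscosity to $1$, divides $E_0$ by $\eps$, and preserves
$\|U_0\|_{L^\infty}$. It therefore suffices to prove Theorem \ref{thm} for
$\eps=1$, which we assume from now on.

Let $M=\|U_0\|_{L^\infty}$. Note that $|C_L|,|C_R|\le M$. From the standard
theory of \eqref{eq} we use only the bound $|U|\le M$ and the regularity
\begin{equation}\label{reg}
U-S_0\in C([0,\infty);L^2)\cap C^1((0,\infty);L^2),\qquad
\partial_xU\in C((0,\infty);H^1).
\end{equation}
This is the usual smoothing for the semilinear heat equation satisfied by $U$
minus a smoothed step; see for instance \cite[Chapter 3]{He}. Consequently $P$
and $Q$ are continuous on $[0,\infty)\times\R$, and their derivatives
$\partial_t$, $\partial_x$, $\partial^2_{xx}$ are continuous for $t>0$.

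Put $B=\max_{|u|\le M}|A'(u)|$. Since $C_L\ne C_R$, there are $m,\Lambda>0$ with
\[
m\le\eta(u|C_L)+\eta(u|C_R)\le\Lambda\qquad\text{for }|u|\le M.
\]
Setting $Z=P-Q$, we thus have
\begin{equation}\label{slopes}
0\le\partial_xP\le\Lambda,\qquad 0\le-\partial_xQ\le\Lambda,\qquad
m\le\partial_xZ\le\Lambda .
\end{equation}

The relative entropy and its flux can be written as
\begin{equation}\label{taylor}
\eta(u|c)=\int_u^c(k-u)\,\eta''(k)\,dk,\qquad
F(u,c):=\int_u^c(A(k)-A(u))\,\eta''(k)\,dk,
\end{equation}
so that $\partial_uF(u,c)=A'(u)\,\partial_u\eta(u|c)$. Let
$f(u,c)=F(u,c)/\eta(u|c)$ for $u\neq c$, and $f(u,u)=A'(u)$. This is the speed at
which the entropy relative to $c$ is transported. The convexity of $A$ enters
only through the next lemma.

\begin{lem}\label{gap}
We have $|f|\le B$ on $[-M,M]^2$, and there is $\theta>0$ such that
\[
f(u,C_L)-f(u,C_R)\ge2\theta\qquad\text{for }|u|\le M.
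\]
\end{lem}

\begin{proof}
By \eqref{taylor}, $f(u,c)$ is the average of the slope $(A(k)-A(u))/(k-u)$ over
$k$ between $u$ and $c$, with the weight $|k-u|\,\eta''(k)$. Hence it lies between
$A'(u)$ and $A'(c)$. This gives the bound, and shows that $f$ is continuous, also
on the diagonal. The slope is strictly increasing in $k$ and the weight does not
depend on $c$. Moving the endpoint $c$ to the right therefore strictly increases
the average. So the continuous function $f(\cdot,C_L)-f(\cdot,C_R)$ is positive
on $[-M,M]$.
\end{proof}

We take the mean of the two speeds as the drift of a linear operator:
\[
b=\frac{f(U,C_L)+f(U,C_R)}2,\qquad
\cL=\partial_t+b\,\partial_x-\partial^2_{xx},\qquad |b|\le B.
\]

\begin{lem}\label{HJ}
Let $\lambda=\theta/\Lambda$. For $t>0$,
\[
\cL P+\lambda(\partial_xP)^2\le0,\qquad \cL Q+\lambda(\partial_xQ)^2\le0 .
\]
\end{lem}

\begin{proof}
For a constant $c$, the chain rule and \eqref{eq} give
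\[
\partial_t\eta(U|c)+\partial_x\big[f(U,c)\,\eta(U|c)\big]
-\partial^2_{xx}\eta(U|c)=-\eta''(U)(\partial_xU)^2\le0 .
\]
Integrate over $(-\infty,x)$ with $c=C_L$, and over $(x,\infty)$ with $c=C_R$.
The terms at infinity vanish by \eqref{reg}, and we obtain
\[
\partial_tP+f(U,C_L)\,\partial_xP\le\partial^2_{xx}P,\qquad
\partial_tQ+f(U,C_R)\,\partial_xQ\le\partial^2_{xx}Q .
\]
By Lemma \ref{gap}, $f(U,C_L)\ge b+\theta$ and $f(U,C_R)\le b-\theta$. Since
$\partial_xP\ge0\ge\partial_xQ$, it follows that $\cL P\le-\theta|\partial_xP|$
and $\cL Q\le-\theta|\partial_xQ|$. We conclude with
$|\partial_xP|,|\partial_xQ|\le\Lambda$.
\end{proof}

\section{Control of the entropy gains}

We use the maximum principle in the following form. \emph{Let $w$ be continuous
and bounded below on $[s,t]\times\R$, with $\cL w\ge0$ classically on
$(s,t]\times\R$ and $w(s,\cdot)\ge0$. Then $w\ge0$.} Indeed, for $\delta>0$ the
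function $w_\delta=w(\tau,x)+\delta e^{(B+2)\tau}\cosh x$ attains its minimum.
Since $\cL w_\delta>0$, it does so at $\tau=s$. Hence $w_\delta\ge0$, and we let
$\delta\to0$.

\begin{prop}\label{key}
On $[0,\infty)\times\R$ we have $e^{-\lambda P}+e^{-\lambda Q}\ge1$.
Consequently,
\begin{equation}\label{PZ}
\lambda P\le e^{\lambda Z},\qquad \lambda Q\le e^{-\lambda Z}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{HJ},
\[
\cL\,e^{-\lambda P}
=-\lambda e^{-\lambda P}\big(\cL P+\lambda(\partial_xP)^2\big)\ge0,
\]
and the same holds for $Q$. Thus $w=e^{-\lambda P}+e^{-\lambda Q}-1$ satisfies
$\cL w\ge0$ and $w\ge-1$. By \eqref{PQ}, $P(0,x)\le0$ for $x\le0$ and
$Q(0,x)\le0$ for $x\ge0$. So $w(0,\cdot)\ge0$, and the maximum principle gives
$w\ge0$. Multiplying by $e^{\lambda P}$, we find
$e^{\lambda Z}\ge e^{\lambda P}-1\ge\lambda P$. Multiplying by $e^{\lambda Q}$
gives the other inequality.
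\end{proof}

\section{Construction of the shift}

Set $\gamma=\lambda m$, $V=B+\gamma$ and $K=e^\lambda/\lambda+\Lambda/\gamma$.
With $\chi(z)=\max(-1,\min(z,1))$, define $X$ by
\begin{equation}\label{ode}
\dot X(t)=-V\chi\big(Z(t,X(t))\big),\qquad X(0)=0 .
\end{equation}
The right-hand side is bounded, continuous, and Lipschitz in $X$ by
\eqref{slopes}. So there is a unique solution $X\in C^1([0,\infty))$, and
$|\dot X|\le V$.

\begin{prop}\label{tails}
For all $t\ge0$ and $x\in\R$,
\[
P(t,x)\le Ke^{\gamma(x-X(t))},\qquad Q(t,x)\le Ke^{-\gamma(x-X(t))}.
\]
\end{prop}

\begin{proof}
Let $\Phi(\tau,x)=Ke^{\gamma(x-X(\tau))}$. Fix $t$, and let $s$ be the last time
in $[0,t]$ at which $Z(s,X(s))\le1$. It exists because $Z(0,0)=0$.

We first check that $P\le\Phi$ at time $s$. Put $y=X(s)$. By \eqref{PZ} and
\eqref{slopes},
\begin{align*}
P(s,x)&\le\lambda^{-1}e^{\lambda(1+m(x-y))}\le Ke^{\gamma(x-y)}
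&&\text{for }x\le y,\\
P(s,x)&\le\lambda^{-1}e^{\lambda}+\Lambda(x-y)\le Ke^{\gamma(x-y)}
&&\text{for }x\ge y.
\end{align*}
If $s=t$, this is the claim for $P$. Otherwise $\dot X=-V$ on $(s,t]$, and there
\[
\cL\Phi=\gamma(V+b-\gamma)\Phi\ge0\ge\cL P .
\]
The difference $\Phi-P$ is bounded below on $[s,t]\times\R$, because
$P(\tau,x)\le P(\tau,0)+\Lambda\max(x,0)$. By the maximum principle, $P\le\Phi$
at time $t$.

The bound on $Q$ is symmetric. Take $\Phi=Ke^{-\gamma(x-X(\tau))}$, and let $s$
be the last time in $[0,t]$ at which $Z(s,X(s))\ge-1$. Then $Q\le\Phi$ at time
$s$ by \eqref{PZ} and \eqref{slopes}. On $(s,t]$ we have $\dot X=V$, so that
$\cL\Phi=\gamma(V-b-\gamma)\Phi\ge0\ge\cL Q$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Recall that $\eps=1$. By \eqref{identity} and Proposition \ref{tails},
\begin{equation}\label{final}
\int_{\{|x-X(t)|\ge r\}}\eta(U|S)\,dx\le E_0+2Ke^{-\gamma r},
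\end{equation}
which is \eqref{main}. We also know that $|\dot X|\le V$.

We turn to \eqref{drift}. For $t\le1$ it follows from $|X(t)-\sigma t|\le2Vt$,
which holds since $|\sigma|\le B\le V$. Let $t\ge1$. Fix $\psi\in C_c^\infty(\R)$
equal to $1$ on $[-V,V]$, and put $\Psi(x)=\psi(x/t)$. For $0\le s\le t$ we have
$\Psi(X(s))=1$ and $\Psi'(X(s))=0$. Hence $\int\Psi''S\,dx=0$, and
\[
\frac{d}{ds}\int\Psi S\,dx=(C_L-C_R)\dot X(s),\qquad
\int\Psi'A(S)\,dx=(C_L-C_R)\,\sigma .
\]
Testing \eqref{eq} against $\Psi$ therefore gives
\begin{align*}
(C_L-C_R)(X(t)-\sigma t)={}&-\Big[\int\Psi\,(U-S)\,dx\Big]_{s=0}^{s=t}\\
&+\int_0^t\!\!\int\Big(\Psi'\,(A(U)-A(S))+\Psi''\,(U-S)\Big)\,dx\,ds .
\end{align*}
Let $N=\sup_{s\ge0}\|U(s)-S(s)\|_{L^2}$. By the Cauchy--Schwarz inequality, and
since $t\ge1$,
\[
(C_L-C_R)\,|X(t)-\sigma t|
\le N\big(2\|\Psi\|_{L^2}+Bt\|\Psi'\|_{L^2}+t\|\Psi''\|_{L^2}\big)
\le CN\sqrt t .
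\]
As $\eta''$ has a positive minimum on $[-M,M]$, the estimate \eqref{final} with
$r=0$ gives $N^2\le C(E_0+1)$. This proves \eqref{drift}. Every constant was
defined in terms of $A$, $\eta$, $C_L$, $C_R$ and $M$ alone, which is part III.
\qed

\end{document}
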